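\documentclass[12pt,reqno,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\calp}{\mathcal P}
\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\Follow}{\textup{\textsc{Follow}}}
\newcommand{\Restart}{\textup{\textsc{Restart}}}

\title{Ideal resilience in graphs whose small cuts are local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static failover routing, in which a vertex forwards a packet knowing
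only the edge on which it arrived and which of its own edges have failed. The
ideal resilience conjecture of Chiesa et al.\ asserts that every
$k$-edge-connected graph has such a routing that survives any $k-1$ edge
failures. We show that, for an absolute constant $C$, this holds in every simple
graph of minimum degree at least $k\geq C$ whose cuts with at least $k/2$
vertices on each side have at least $Ck$ edges. In particular, the conjecture is
true for all simple graphs whose edge expansion exceeds an absolute constant,
and it is a.a.s.\ true for the random graph $\mathcal G(n,p)$, for every $p$.
\end{abstract}

\section{Introduction and main result}

Several classical theorems convert a lower bound on the sizes of cuts into a
supply of disjoint routes. In a $k$-edge-connected graph, Menger's
theorem~\cite{Menger} gives $k$ edge-disjoint paths between any two vertices,
the theorem of Tutte~\cite{Tutte} and Nash-Williams~\cite{NW} gives
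$\lfloor k/2\rfloor$ edge-disjoint spanning trees, and Edmonds's
theorem~\cite{Edmonds} gives $k$ arc-disjoint spanning arborescences once every
edge is replaced by two opposite arcs. These structures certify that the graph
stays connected when some edges fail. It is harder to decide whether a packet
can find a surviving route when no vertex knows about distant failures.

This question is studied under the name of \emph{static failover routing}. A
destination $t$ is fixed, and every other vertex receives a deterministic
forwarding rule before any edge fails. The rule may depend on the edge on which
the packet arrived and on the set of failed edges at that vertex. Vertices have
no memory, and the packet carries no other information. A routing is
\emph{$f$-resilient} if every packet reaches $t$ whenever at most $f$ edges have
failed. Feigenbaum et al.~\cite{FGPSSS} showed that one cannot always deliver a
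packet merely because a path to $t$ survives. In 2014, Chiesa, Gurtov,
M\k{a}dry, Mitrovi\'c, Nikolaevskiy, Panda, Schapira and Shenker proposed that
the edge-connectivity can nevertheless be used in full.

\begin{conjecture}[Ideal resilience~\cite{Chiesa14,Chiesa17}]\label{conj}
Every $k$-edge-connected graph has a $(k-1)$-resilient routing to each of its
vertices.
\end{conjecture}

The conjecture is open (see~\cite{BCHSS} for a recent account). The best
published results that apply to all graphs are the following.

\begin{theorem}[Chiesa et al.~\cite{Chiesa14}]\label{thm:chiesa}
Every $k$-edge-connected graph has a $\lfloor k/2\rfloor$-resilient routing to
each of its vertices. If $k\leq5$, it has a $(k-1)$-resilient one.
\end{theorem}

The factor $2$ has a simple source. If a graph has $k$ edge-disjoint spanning
trees, then it has a $(k-1)$-resilient routing: direct the trees towards $t$,
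and let a blocked packet move on to the next tree. The arrival edge identifies
the current tree, and one of the trees is intact. This scheme, called circular
routing, goes back to Elhourani, Gopalan and Ramasubramanian~\cite{EGR}. However,
a $k$-regular graph has room for only about $k/2$ edge-disjoint spanning trees.
One may use Edmonds's $k$ arborescences instead, but then a single failed edge
can block two of them.

Our main result says that vertices of degree $k$ are no obstacle to
Conjecture~\ref{conj}. Given $k$, we call a cut \emph{local} if one of its sides
has fewer than $k/2$ vertices.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\geq C$ be
an integer, and let $G$ be a simple graph of minimum degree at least $k$ in which
every cut with fewer than $Ck$ edges is local. Then $G$ has a $(k-1)$-resilient
routing to each of its vertices.
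\end{theorem}

Let $\delta(G)$ be the minimum degree of $G$. Let $h(G)$ be its \emph{edge
expansion}, the minimum of $|\partial S|/|S|$ over all nonempty sets $S$ of at
most half of the vertices, where $\partial S$ is the set of edges leaving $S$.
As usual, $\Gnp$ is the binomial random graph, and a.a.s.\ means with probability
tending to $1$ as $n\to\infty$.

\begin{corollary}\label{cor:main}
A simple graph $G$ has a $(\delta(G)-1)$-resilient routing to each of its
vertices, and therefore satisfies Conjecture~\ref{conj}, in each of the following
cases:
\begin{itemize}
\item[(a)] $h(G)\geq 2C$;
\item[(b)] a.a.s., for $G=\Gnp$ with any $p=p(n)\in[0,1]$.
\end{itemize}
\end{corollary}

The bound $\delta(G)-1$ cannot be improved, since $\delta(G)$ failures can
isolate a vertex. The threshold in~(a) does not grow with the degrees. For
instance, it is met by every $d$-regular graph whose second adjacency eigenvalue
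is at most $d-4C$, and hence by almost all $d$-regular graphs for each large
fixed $d$~\cite{Friedman}. Theorem~\ref{thm:main} itself asks for no global
expansion, as a bisection may have only $Ck$ edges. It also places no bound on
the maximum degree or on the number of vertices. We do not settle
Conjecture~\ref{conj} in full: the theorem does not cover small $k$, parallel
edges, or graphs with a non-local cut of fewer than $Ck$ edges. Our value of $C$
is very large, and we have not tried to optimize it.

The proof gives up on spanning trees. We find $k$ edge-disjoint trees, each of
which has to connect only some of the vertices, and we reserve most of the edges
for moving the packet from one such vertex set to the next. Every edge has a
forward direction, and the backward direction is used only to report that an
attempt has failed. A badly damaged vertex can then turn a packet away instead of
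trapping it. Retreating along a broken path is an idea already present
in~\cite{Chiesa14}, where it is used with a known source or with extra header
bits.

For the retreat to be unambiguous, our trees must be made of paths that branch
only at designated vertices. Following West and Wu~\cite{WW}, an
\emph{$X$-connector} is a subgraph that can be turned into a connected graph with
vertex set $X$ by repeatedly replacing two edges $uv$, $vw$ with an edge $uw$. We
use the following packing theorem.

\begin{theorem}[DeVos--McDonald--Pivotto~\cite{DMP}]\label{thm:connector}
Let $H$ be a graph, let $X\subseteq V(H)$ and let $q\geq1$ be an integer. If every
cut of $H$ with a vertex of $X$ on each side has at least $6q+6$ edges, then $H$
contains $q$ edge-disjoint $X$-connectors.
\end{theorem}

To apply it to several sets $X$ at once, we must divide the edges into parts that
all meet the non-local cuts many times. Random sampling would require $k$ to be
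at least logarithmic in the number of vertices. We avoid this by combining the
effective resistance clustering of Alev, Anari, Lau and Oveis Gharan~\cite{AALO}
with a form of the Kadison--Singer theorem~\cite{MSS,KLS}. Applying that theorem
along a hierarchy of contracted subgraphs is in the spirit of the work of Anari
and Oveis Gharan~\cite{AO} on thin trees. For sparse random graphs we also need
the following result.

\begin{theorem}[Gao--P\'erez-Gim\'enez--Sato~\cite{GPS}]\label{thm:gps}
For every $p=p(n)\in[0,1]$, the graph $G=\Gnp$ a.a.s.\ has
$\min\{\delta(G),\lfloor |E(G)|/(n-1)\rfloor\}$ edge-disjoint spanning trees.
\end{theorem}

Beyond Theorem~\ref{thm:chiesa}, Conjecture~\ref{conj} is known for particular
families, among them complete graphs, complete bipartite graphs, generalized
hypercubes and Clos networks~\cite{Chiesa14,Chiesa17}. It also becomes true if
the rules may use randomness or rewrite three header bits~\cite{Chiesa14}.
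Edge-disjoint Hamilton cycles have been used for failover routing as
well~\cite{FHPST}. Since a cycle can be tried in both directions, the case of
Corollary~\ref{cor:main}(b) in which $\delta(G)$ is even can also be read off from
the optimal Hamilton cycle packings of~\cite{KKO,KS,KO}. The graphs in
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(a) need not be Hamiltonian.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:def} describes the routing model and the structure on which our
routing runs, which we call a scaffold. Section~\ref{sec:prop} contains the graph
theory. After two preliminary steps in Sections~\ref{ssec:vectors}
and~\ref{ssec:pieces}, we split the edge set in Section~\ref{ssec:split} and
build a scaffold in Section~\ref{ssec:scaffold}. Section~\ref{ssec:random} gives
the estimates needed for $\Gnp$. In Section~\ref{sec:main} we turn a scaffold
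into a routing and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Definitions and notation}\label{sec:def}

All graphs are finite and loopless. Paths do not repeat vertices.

\begin{definition}[Cuts and volumes]
Let $H$ be a graph, possibly with parallel edges. For $S\subseteq V(H)$, the
\emph{cut} $\partial S$ is the set of edges with exactly one end in $S$, and its
\emph{sides} are $S$ and $V(H)\setminus S$. For disjoint sets $S,S'$, we write
$e(S,S')$ for the number of edges between them. The \emph{volume} of $S$ is
$\vol(S)=\sum_{v\in S}\deg_H(v)$. For $P\subseteq E(H)$, the number of edges of
$P$ at $v$ is denoted by $\deg_P(v)$.
\end{definition}

\begin{definition}[Routings]
Let $G$ be a graph and let $t\in V(G)$. Given a set $F\subseteq E(G)$ of failures,
the edges in $F$ are \emph{dead} and the other edges are \emph{live}. A
\emph{routing to $t$} gives each vertex $v\neq t$ a function with two inputs: the
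set of live edges at $v$, and the edge on which the packet arrived (or a special
symbol, if the packet starts at $v$). The output is a live edge at $v$, possibly
the arrival edge. The routing is \emph{$f$-resilient} if, for every $F$ with
$|F|\leq f$ and every starting vertex, the packet reaches $t$.
\end{definition}

In an oriented graph, the arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. A
packet may cross it \emph{forwards}, from $u$ to $v$, or \emph{backwards}. We
identify an arc with its underlying edge.

\begin{definition}[Scaffolds]\label{def:scaffold}
Let $G$ be a simple graph, let $t\in V(G)$, and let $W$ be a set of $k$ neighbours
of $t$. Let $H$ be an oriented subgraph of $G$ that contains $G-t$ and none of the
edges $tw$ with $w\in W$. Suppose that, for some $m\geq1$, we have sets
$W_j\subseteq X_j\subseteq V(H)$, indexed by the \emph{stages} $j\in\Zm$, such
that the $X_j$ cover $V(H)$, the $W_j$ partition $W$, and $|W_j|\leq k/3$. (The
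$X_j$ may overlap, and some $W_j$ may be empty.) Suppose also that each arc of $H$
has exactly one type: it is a \emph{track arc}, a \emph{$j$-jump} for one $j$, or
a \emph{$j$-landing} for one $j$. These data form a \emph{$k$-scaffold} for
$(G,t)$ if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For each $j$ and each $w\in W_j$, there is a tree $T_w$ with
vertex set $X_j$ and root $w$, whose edges need not belong to $G$. Each
$x\in X_j\setminus\{w\}$ is joined to its parent in $T_w$ by a specified directed
path of $H$, the \emph{track} of $x$ in $T_w$. No two tracks share an arc, even if
they belong to different trees, and the track arcs are the arcs of these paths.
\item\label{S2} The tail of every $j$-jump lies in $X_j$, and every vertex of
$X_j$ is the tail of at least $2k/5$ $j$-jumps. Every vertex of $H$ is the head of
at least $2k/5$ jumps.
\item\label{S3} The head of every $j$-landing lies in $X_j$, and every vertex of
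$H$ is the tail of at least $22$ $j$-landings, for each $j$.
\end{enumerate}
\end{definition}

A packet will try the trees of stage $j$ one after another, leave $X_j$ by a
$j$-jump, and enter $X_{j+1}$ by a $(j+1)$-landing.

We write $\|\cdot\|$ for the Euclidean and operator norms. Effective resistances
refer to unit resistors on the edges. Chernoff's bounds and the symmetric local
lemma are used in the forms given in~\cite{AS}.

\section{Properties of graphs whose small cuts are local}\label{sec:prop}

The goal of this section is to show that the graphs in Theorem~\ref{thm:main}
have scaffolds. The main step is Lemma~\ref{lem:split}.

\subsection{Balancing vectors}\label{ssec:vectors}

We begin with a strengthening of the theorem of Marcus, Spielman and
Srivastava~\cite{MSS}.

\begin{theorem}[Kyng--Luh--Song~\cite{KLS}]\label{thm:kls}
For any vectors $z_1,\dots,z_N\in\mathbb R^D$, there are signs
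$\sigma_1,\dots,\sigma_N\in\{-1,1\}$ such that
\[
\Big\|\sum_i\sigma_i z_iz_i^{\mathsf T}\Big\|
\leq4\,\Big\|\sum_i(z_iz_i^{\mathsf T})^2\Big\|^{1/2}.
\]
\end{theorem}

\begin{corollary}\label{cor:vectors}
Let $r$ be a power of $2$, and let $(z_e)_{e\in E}$ be finitely many vectors with
$\|z_e\|^2\leq\varepsilon$. For $P\subseteq E$, let
$M(P)=\sum_{e\in P}z_ez_e^{\mathsf T}$. If $\|M(E)\|\leq3$, then $E$ has a
partition into $r$ parts such that $\|M(P)-M(E)/r\|\leq4\sqrt{3\varepsilon}$ for
each part $P$.
\end{corollary}

\begin{proof}
For every $P\subseteq E$, we have
$\|\sum_{e\in P}(z_ez_e^{\mathsf T})^2\|\leq\varepsilon\|M(E)\|\leq3\varepsilon$.
By Theorem~\ref{thm:kls}, $P$ splits into two sets $P'$, each satisfying
$\|M(P')-M(P)/2\|\leq2\sqrt{3\varepsilon}$. Start with $E$ and split every set in
this way, $\log_2r$ times. An error of $\eta$ before a round becomes at most
$\eta/2+2\sqrt{3\varepsilon}$ after it, so the error never exceeds
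$4\sqrt{3\varepsilon}$.
\end{proof}

\subsection{Well-connected pieces}\label{ssec:pieces}

Next we find a subgraph with small effective resistances. Both halves of the
argument are due to Alev, Anari, Lau and Oveis Gharan~\cite{AALO}, and we prove
the version that we need. From now on, $\beta=1/20$ and $\rho=56/\beta^2$.

\begin{lemma}\label{lem:piece}
Let $\Gamma$ be a graph, possibly with parallel edges, of minimum degree at least
$d\geq1$. There is a set $Z\subseteq V(\Gamma)$ with $|Z|\geq2$ such that, with
volumes measured in $\Gamma$,
\begin{enumerate}[label=(\roman*)]
\item\label{piece:cut}
$e(S,Z\setminus S)\geq\beta d^{1/4}\min\{\vol(S),\vol(Z\setminus S)\}^{3/4}$ for
every $S\subseteq Z$;
\item\label{piece:res} the effective resistance in $\Gamma[Z]$ between any two
vertices is at most $\rho/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no set with at least two vertices satisfies~\ref{piece:cut}. Starting
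from $V(\Gamma)$, repeatedly split a set into two along a cut that
violates~\ref{piece:cut}, until only singletons remain. Charge the edges of each
cut to its side $S$ of smaller volume, in proportion to the degrees. A vertex
$v\in S$ receives at most $\beta\deg(v)(d/\vol(S))^{1/4}$. The volumes of the
successive sets $S$ in which $v$ is charged decrease by a factor of at least $2$
each time, and they are all at least $d$. Hence $v$ receives at most
$\beta\deg(v)\sum_{i\geq0}2^{-i/4}<\deg(v)/2$ in total. This is impossible, because
every edge is charged.

So some $Z$ satisfies~\ref{piece:cut}, and in particular $\Gamma[Z]$ is connected.
Let $\varphi$ be the potential of a unit current from $u$ to $v$ in $\Gamma[Z]$.
It is largest at $u$ and smallest at $v$. For $\tau\leq\varphi(u)$, let
$S_\tau=\{x\in Z\colon\varphi(x)\geq\tau\}$. Suppose that
$\vol(S_\tau)\leq\vol(Z)/2$, and let $i\geq0$ be such that
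$2^id\leq\vol(S_\tau)<2^{i+1}d$. Then $v\notin S_\tau$, so the potential drops along
the edges from $S_\tau$ to $Z\setminus S_\tau$ are positive and add up to $1$.
By~\ref{piece:cut}, there are at least $b_i=\beta2^{3i/4}d$ such edges. At least
$b_i/2$ of them have a drop of at most $2/b_i$, and therefore
\[
\vol(S_{\tau-2/b_i})\geq\vol(S_\tau)+b_i/2 .
\]
After at most $\lceil2^{i+1}d/b_i\rceil\leq2^{i+2}d/b_i$ steps of this kind, the
volume is at least $2^{i+1}d$ or larger than $\vol(Z)/2$. During these steps,
$\tau$ decreases by at most $2^{i+3}d/b_i^2=8\cdot2^{-i/2}/(\beta^2d)$. Summing over
$i$, we see that the vertices with $\varphi(x)\geq\varphi(u)-28/(\beta^2d)$ carry
more than half of the volume of $Z$. By symmetry, so do those with
$\varphi(x)\leq\varphi(v)+28/(\beta^2d)$. Some vertex belongs to both sets, which
gives $\varphi(u)-\varphi(v)\leq\rho/d$.
\end{proof}

\subsection{Splitting the edge set}\label{ssec:split}

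The next lemma divides the edges into $r$ parts. Each part has about $\deg(v)/r$
edges at every vertex $v$, but many more than $d/r$ edges in every cut with two
large sides. It is essential that $L$ does not depend on $r$.

\begin{lemma}\label{lem:split}
For every $A\geq1$ there is an integer $L$ such that the following holds for every
power $r$ of $2$ and every $d$ that is sufficiently large in terms of $A$ and $r$.
Let $H$ be a simple graph of minimum degree at least $d$ in which every cut with
at least $2L$ vertices on each side has at least $Ld$ edges. Then $E(H)$ has a
partition into $r$ parts such that, for each part $P$,
\begin{enumerate}[label=(\roman*)]
\item\label{split:deg} $0.99\deg_H(v)/r\leq\deg_P(v)\leq1.01\deg_H(v)/r$ for every
vertex $v$;
\item\label{split:cut} every cut with at least $3L$ vertices on each side contains
at least $Ad/r$ edges of $P$.
\end{enumerate}
\end{lemma}

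\begin{proof}
Let $V=V(H)$ and $B=(2A/\beta)^{4/3}$. Fix an integer
\begin{equation}\label{eq:L}
L>\Big(\frac{A+1.01B}{0.99\beta}\Big)^{4/3},
\end{equation}
and note that $L>B$.

We first build partitions $\calp_0,\dots,\calp_N$ of $V$ in which every class is
either a singleton or \emph{big}, meaning that it has at least $2L$ vertices. Let
$\calp_0$ be the partition into singletons. If some class of $\calp_i$ misses fewer
than $2L$ vertices of $V$, we stop and set $N=i$. Otherwise, let $\Gamma_i$ be
obtained from $H$ by contracting the classes of $\calp_i$ and deleting loops. In
$\Gamma_i$, singletons have degree at least $d$, and big classes have degree at
least $Ld$. Let $Z_i\subseteq\calp_i$ be given by Lemma~\ref{lem:piece} applied to
$\Gamma_i$ and $d$, let $E_i\subseteq E(H)$ be the edge set of $\Gamma_i[Z_i]$, and
obtain $\calp_{i+1}$ by merging the classes in $Z_i$. The new class is big. This is
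clear if $Z_i$ contains a big class. If it does not, then $\Gamma_i[Z_i]$ is simple
and has minimum degree at least $\beta d\geq2L$, by
Lemma~\ref{lem:piece}\ref{piece:cut}. The process ends because the number of
classes decreases. The sets $E_0,\dots,E_{N-1}$ are pairwise disjoint.

We now associate a vector with each edge. For $e\in E_i$, let
$b_e\in\mathbb R^{Z_i}$ be its signed incidence vector in $\Gamma_i[Z_i]$. Let
$\Lambda_i=\sum_{e\in E_i}b_eb_e^{\mathsf T}$ be the Laplacian and $\Lambda_i^+$ its
pseudoinverse. Put $x_e=(\Lambda_i^+)^{1/2}b_e$, regarded as a vector in
$\bigoplus_i\mathbb R^{Z_i}$, and put $x_e=0$ if $e$ lies in no $E_i$. The matrix
$\sum_ex_ex_e^{\mathsf T}$ is an orthogonal projection. Moreover, for $e\in E_i$, the
number $\|x_e\|^2$ is the effective resistance between the ends of $e$ in
$\Gamma_i[Z_i]$, so it is at most $\rho/d$. For every edge $e=uv$ of $H$, let
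\[
y_e=\frac{\mathbf 1_u}{\sqrt{\deg_H(u)}}+\frac{\mathbf 1_v}{\sqrt{\deg_H(v)}}
\in\mathbb R^V
\qquad\text{and}\qquad z_e=x_e\oplus y_e .
\]
Then $\|z_e\|^2\leq(\rho+2)/d$. We also have $\sum_e\langle y_e,a'\rangle^2\leq
2\|a'\|^2$ for all $a'\in\mathbb R^V$, and hence
\[
\sum_e\langle z_e,a\oplus a'\rangle^2\leq\big(\|a\|+\sqrt2\,\|a'\|\big)^2
\leq3\|a\oplus a'\|^2 .
\]
Since $d$ is large, Corollary~\ref{cor:vectors} gives a partition of $E(H)$ into
$r$ parts with $\|M(P)-M(E(H))/r\|\leq1/(100r)$ for each part $P$.

The quadratic form of $M(P)$ takes the value $\deg_P(v)/\deg_H(v)$ at the unit
vector $0\oplus\mathbf 1_v$. This proves~\ref{split:deg}. For $D\subseteq Z_i$, the
vector $\Lambda_i^{1/2}\mathbf 1_D$ has squared norm $e(D,Z_i\setminus D)$, and its
inner product with $x_e$ is $\langle b_e,\mathbf 1_D\rangle$ for $e\in E_i$ and $0$
for all other edges. Evaluating the quadratic form there, we obtain
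\begin{equation}\label{eq:share}
\big|\{e\in P\colon e\text{ joins }D\text{ to }Z_i\setminus D\}\big|
\geq\frac{0.99}{r}\,e(D,Z_i\setminus D).
\end{equation}

It remains to prove~\ref{split:cut}. Fix a part $P$ and a set $S\subseteq V$ with
$|P\cap\partial S|<Ad/r$. We show that the cut can be made compatible with
$\calp_N$ by moving only a few vertices across it. More precisely, we construct
sets $\varnothing=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_N$ such that
\begin{itemize}
\item[(a)] every vertex of $Y_i$ lies in a big class of $\calp_i$, and
$S_i=S\mathbin{\triangle}Y_i$ is a union of classes of $\calp_i$;
\item[(b)] $|P\cap\partial S\cap(E_0\cup\dots\cup E_{i-1})|\geq
\dfrac{\beta}{2r}\,d^{1/4}\vol(Y_i)^{3/4}$.
\end{itemize}
Property~(b) and the choice of $S$ imply that $\vol(Y_i)\leq Bd$, and so
$|Y_i|\leq B$. Together with~\ref{split:deg}, this gives
\begin{equation}\label{eq:moved}
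|P\cap\partial S_i|\leq|P\cap\partial S|+\sum_{y\in Y_i}\deg_P(y)
\leq(A+1.01B)\,d/r .
\end{equation}

Suppose that $Y_i$ has been constructed and $i<N$. If all classes in $Z_i$ lie on
the same side of $\partial S_i$, take $Y_{i+1}=Y_i$. Otherwise, $S_i$ divides $Z_i$
into two nonempty families. Let $D$ be the one of smaller volume in $\Gamma_i$, and
let $K$ be the set of edges of $P$ between $D$ and $Z_i\setminus D$.
By~\eqref{eq:share} and Lemma~\ref{lem:piece}\ref{piece:cut},
\[
|K|\geq\frac{0.99\beta}{r}\,d^{1/4}\vol(D)^{3/4}.
\]
Since $K\subseteq\partial S_i$, inequalities~\eqref{eq:moved} and~\eqref{eq:L} yield
$\vol(D)<Ld$. Thus $D$ contains no big class, and we may regard it as a set of
fewer than $L$ vertices of $H$. By~(a), it is disjoint from $Y_i$.

An edge of $K$ has one end in $D$, so it belongs to $\partial S$ unless its other
end is in $Y_i$. As $H$ is simple, there are at most $LB$ such exceptions. Since
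$d$ is large and $\vol(D)\geq d$, we have
$LB\leq(0.49\beta/r)\,d^{1/4}\vol(D)^{3/4}$. Therefore
\[
|P\cap\partial S\cap E_i|\geq\frac{\beta}{2r}\,d^{1/4}\vol(D)^{3/4}.
\]
Take $Y_{i+1}=Y_i\cup D$. Then (a) holds because all of $Z_i$ now lies on one side,
and (b) holds because $x\mapsto x^{3/4}$ is subadditive.

Finally, some class of $\calp_N$ misses fewer than $2L$ vertices, and this class
lies on one side of $\partial S_N$. So one side of $\partial S$ has fewer than
$2L+|Y_N|\leq3L$ vertices, as required.
\end{proof}

\subsection{Building a scaffold}\label{ssec:scaffold}

We now assign roles to the parts given by Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:scaffold}
There is an absolute constant $C$ such that, if $k$ and $G$ satisfy the hypotheses
of Theorem~\ref{thm:main}, then $(G,t)$ has a $k$-scaffold for every $t\in V(G)$.
\end{lemma}

\begin{proof}
Let $m=2^{12}$, $r=64m$, $A=1000$ and $d=k-1$, and let $L$ be given by
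Lemma~\ref{lem:split}. We take $C\geq L+2$, and large enough for the estimates below
to hold for all $k\geq C$.

Choose a set $W$ of $k$ neighbours of $t$. If $\deg_G(t)<2k$, let $H=G-t$.
Otherwise, let $H$ be obtained from $G$ by deleting the edges $tw$ with $w\in W$. In
both cases, fewer than $2k$ edges are deleted and $H$ has minimum degree at least
$d$. Consider a cut of $H$ whose smaller side has $s\geq2L$ vertices. If
$s\geq k/2$, it comes from a non-local cut of $G$, so it has at least
$(C-2)k\geq Ld$ edges. If $s<k/2$, then each vertex on the smaller side has at least
$k-s>k/2$ neighbours on the other side, and again there are at least $Ld$ edges.
Hence Lemma~\ref{lem:split} applies to $H$.

Name $m$ of the $r$ parts $P_j$, for $j\in\Zm$. Let $Q$ and $R$ each be the union of
$m$ further parts, and let $J$ be the union of the remaining $61m$ parts. Using
Euler tours, orient each of $Q$, $R$ and $J$ so that the in-degree and the
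out-degree of every vertex differ by at most $1$. By
Lemma~\ref{lem:split}\ref{split:deg}, every vertex $v$ has out-degree at least
$\deg_H(v)/150\geq k/160$ in each of $Q$ and $R$. In $J$, its in-degree and
out-degree are at least $0.45\deg_H(v)\geq2k/5$.

Call $v$ a \emph{hub} if $\deg_H(v)\geq k^2$. Give each vertex of $H$ a colour in
$\Zm$, independently and uniformly at random. Let $X_j$ consist of the hubs and the
vertices of colour $j$, and let $W_j$ be the set of vertices of colour $j$ in $W$.
For each vertex $v$, fix beforehand $m$ disjoint sets $R_j(v)$, each consisting of
$\lfloor k/(160m)\rfloor$ arcs of $R$ with tail $v$. We want that
\begin{itemize}
\item[(a)] for all $v$ and $j$, at least $22$ arcs of $R_j(v)$ have their heads in
$X_j$;
\item[(b)] for all $j$, we have $|W_j|\leq2k/m$.
\end{itemize}
The arcs in $R_j(v)$ have distinct heads, and these belong to $X_j$ independently,
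each with probability at least $1/m$. By Chernoff's bounds, each single requirement
in (a) or (b) fails with probability at most $e^{-ck}$, for an absolute constant
$c>0$. Each requirement depends on the colours of at most $k$ vertices. The colour
of a hub is irrelevant to~(a), so each vertex affects at most $k^2+m$ requirements.
By the local lemma, some colouring satisfies (a) and~(b), and we fix one. Declare
the arcs of $R_j(v)$ with head in $X_j$ to be $j$-landings. Then~\ref{S3} holds.

Label the arcs of $J$ and $Q$ by elements of $\Zm$ as follows. A vertex that is not
a hub labels its outgoing arcs with its own colour. A hub spreads the $m$ labels as
evenly as possible over its outgoing arcs in $J$, and likewise in $Q$. Declare the
arcs of $J$ with label $j$ to be $j$-jumps, and let $Q_j$ be the set of arcs of $Q$
with label $j$. Since hubs have degree at least $k^2$, condition~\ref{S2} holds, and
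every vertex of $X_j$ is the tail of at least $k/160$ arcs of $Q_j$.

Let $H_j$ be the undirected graph with vertex set $V(H)$ and edge set $P_j\cup Q_j$.
These $m$ graphs are edge-disjoint. Consider a cut of $H_j$ with a vertex of $X_j$ on
each side. If both sides have at least $3L$ vertices, then
Lemma~\ref{lem:split}\ref{split:cut} shows that the cut has at least
$Ad/r\geq15k/m$ edges. Otherwise, some $x\in X_j$ lies on a side with fewer than $3L$
vertices, and at least $k/160-3L\geq15k/m$ edges of $Q_j$ at $x$ cross the cut.
By~(b), we have $15k/m\geq6|W_j|+6$. So Theorem~\ref{thm:connector} gives
edge-disjoint $X_j$-connectors in $H_j$, one for each $w\in W_j$.

The connector of $w$ reduces to a connected graph on $X_j$ whose edges correspond to
edge-disjoint trails in $H_j$. Let $T_w$ be a spanning tree of this graph, rooted at
$w$. For each edge of $T_w$, shorten its trail to a path with the same ends, and
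direct this path from the child to the parent, disregarding any earlier orientation.
These paths are the tracks required by~\ref{S1}. Finally, orient arbitrarily each edge
of $H$ that has no type yet, and declare it a $j$-jump, where $j$ is the colour of its
tail. This preserves~\ref{S2}, and $|W_j|\leq k/3$ holds by~(b).
\end{proof}

\subsection{Expansion in the random graph}\label{ssec:random}

The following standard estimates are used only for Corollary~\ref{cor:main}(b).

\begin{lemma}\label{lem:random}
If $np\to\infty$, then $\Gnp$ a.a.s.\ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item every set $S$ with $|S|\leq n/100$ spans at most $|S|np/12$ edges;
\item every set $S$ with $n/100\leq|S|\leq n/2$ satisfies $|\partial S|\geq|S|np/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A given set of size $s\leq n/100$ spans at least $a=\lceil snp/12\rceil$ edges with
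probability at most $(es^2p/(2a))^a\leq(6es/n)^a\leq(s/n)^{snp/36}$. There are at most
$(en/s)^s$ such sets, so (i) fails with probability at most
$\sum_{s\geq1}(e\cdot100^{1-np/36})^s=o(1)$. For a set $S$ as in~(ii), the variable
$|\partial S|$ is binomial with mean at least $|S|np/2$. By Chernoff's bound, it is
smaller than $|S|np/4$ with probability at most $\exp(-n^2p/1600)=o(2^{-n})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The routing is supplied by the following lemma.

\begin{lemma}\label{lem:route}
Let $G$ be a simple graph of minimum degree at least $k\geq10$. If $(G,t)$ has a
$k$-scaffold, then $G$ has a $(k-1)$-resilient routing to $t$.
\end{lemma}

Theorem~\ref{thm:main} follows at once from Lemmas~\ref{lem:scaffold}
and~\ref{lem:route}. Before proving the lemma, we deduce Corollary~\ref{cor:main}.
If $h(G)\geq2C$, then $k=\delta(G)\geq2C$, and every non-local cut has at least
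$2C\cdot k/2=Ck$ edges. So (a) is a special case of Theorem~\ref{thm:main}.

For (b), we may treat the values of $n$ with $np\leq(\log n)/2$ and those with
$np>(\log n)/2$ separately. In the first range, $G=\Gnp$ a.a.s.\ has an isolated
vertex, and there is nothing to prove. In the second range, a.a.s.\
$|E(G)|/(n-1)\geq np/3$ and the conclusions of Theorem~\ref{thm:gps} and
Lemma~\ref{lem:random} hold. If $\delta(G)\leq|E(G)|/(n-1)$, then $G$ has $\delta(G)$
edge-disjoint spanning trees, and circular routing on them is
$(\delta(G)-1)$-resilient. Otherwise $\delta(G)>np/3$, so every set $S$ with
$|S|\leq n/100$ satisfies $|\partial S|\geq\delta(G)|S|-|S|np/6\geq|S|np/6$. Together
with Lemma~\ref{lem:random}(ii), this gives $h(G)\geq np/6\geq2C$ for large $n$, and
(a) applies.

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Fix a scaffold, let $k_j=|W_j|$, and list the trees of stage $j$ as
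$T_{j,1},\dots,T_{j,k_j}$. Given the set of dead edges, we say that
\begin{itemize}
\item a vertex $v\in X_j$ is \emph{$j$-fit} if it is the tail of at least $k/20$ live
$j$-jumps, and \emph{$j$-unfit} otherwise;
\item a vertex is \emph{$j$-open} if it is the tail of at least three live
$j$-landings;
\item a vertex is \emph{weak} if it is not $j$-fit for any $j$.
\end{itemize}
Each vertex can determine from its own edges which of these properties it has.

\medskip
\noindent\emph{The rules.}
Order the edges at each vertex. The word \emph{first} refers to this order. The word
\emph{next} refers to the corresponding cyclic order, starting after the edge on which
the packet arrived. To \emph{return} the packet is to send it along that same edge. A
vertex with a live edge to $t$ always sends the packet to $t$. Every other vertex $v$
uses the two procedures and six rules below.

The procedure $\Follow(j,i)$, where $1\leq i\leq k_j+1$, is run only by $j$-fit
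vertices. The vertex $v$ looks for the least $i'\in\{i,\dots,k_j\}$ such that $v$ is not
the root of $T_{j,i'}$ and its track in $T_{j,i'}$ begins with a live arc. It sends the
packet along that arc. If there is no such $i'$, it uses its first live outgoing
$j$-jump.

The procedure \Restart{} is as follows. If $v$ is not weak, it takes the first stage $j$
for which it is $j$-fit and uses its first live outgoing $j$-jump. If $v$ is weak, it
takes the first option that is available among these:
\begin{enumerate}[label=(\roman*)]
\item send the packet backwards along its first live incoming jump;
\item send the packet backwards along its first live incoming arc;
\item send the packet along its next live outgoing arc (the first one, if the packet
starts at $v$).
\end{enumerate}

When a packet starts at $v$, the vertex runs \Restart. Otherwise, it acts according to
the way in which the packet arrived.
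\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Forwards along a $j$-jump.} If $v$ is $(j+1)$-open, it uses its
first live outgoing $(j+1)$-landing. Otherwise it returns the packet.
\item\label{R2} \emph{Backwards along a $j$-jump.} If $v$ is $j$-fit, it uses its next
live outgoing $j$-jump. Otherwise it runs \Restart.
\item\label{R3} \emph{Forwards along a $j$-landing.} If $v$ is $j$-fit, it runs
$\Follow(j,1)$. Otherwise it returns the packet.
\item\label{R4} \emph{Backwards along a $j$-landing.} If $v$ is $j$-open, it uses its next
live outgoing $j$-landing. Otherwise it runs \Restart.
\item\label{R5} \emph{Forwards along a track of $T_{j,i}$.} If $v$ is an inner vertex of
the track and the following arc is live, it uses that arc. If $v$ is the last vertex of
the track and is $j$-fit, it runs $\Follow(j,i)$. In all other cases it returns the
packet.
\item\label{R6} \emph{Backwards along a track of $T_{j,i}$.} If $v$ is an inner vertex of
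the track and the preceding arc is live, it sends the packet backwards along that arc. If
$v$ is the first vertex of the track and is $j$-fit, it runs $\Follow(j,i+1)$. In all
other cases it runs \Restart.
\end{enumerate}
Each arc has one type and lies on at most one track, so the arrival edge determines the
rule and its indices. Thus we have defined a routing. (If $v$ has no live edge, its rule
is irrelevant.)

\medskip
\noindent\emph{Counting damaged vertices.}
Let $F$ be a set of at most $k-1$ dead edges. Suppose, for a contradiction, that a packet
starting at $s$ never reaches $t$. Then it never visits a vertex with a live edge to $t$.

By~\ref{S2}, a $j$-unfit vertex $v$ is the tail of more than $7k/20$ dead $j$-jumps. These
sets of arcs are disjoint for distinct pairs $(v,j)$, so there are at most two pairs
$(v,j)$ such that $v$ is $j$-unfit. As the sets $X_j$ cover $V(H)$, there are at most two
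weak vertices. By~\ref{S3}, a vertex that is not $j$-open is the tail of at least $20$ dead
$j$-landings. So, for each $j$, fewer than $k/20$ vertices are not $j$-open.

\begin{claim}\label{claim:alone}
If a weak vertex $v$ has no live incoming jump, then no vertex $x\neq v$ is $j$-unfit for
any $j$.
\end{claim}

Indeed, $v$ has at least $2k/5$ dead incoming jumps and more than $7k/20$ dead outgoing
jumps. A $j$-unfit vertex $x\neq v$ would have more than $7k/20$ dead outgoing jumps, at
most one of which enters $v$. This would give $|F|>11k/10-1\geq k$.

We say that the packet is \emph{on course} once one of the following has happened, for
some $j$:
\begin{itemize}
\item[$(\mathrm A_j)$] a $j$-fit vertex sends it forwards along a $j$-jump;
\item[$(\mathrm B_j)$] a $j$-open vertex sends it forwards along a $j$-landing;
\item[$(\mathrm C_j)$] a $j$-fit vertex runs $\Follow(j,i)$, for some $i$.
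\end{itemize}

\begin{claim}\label{claim:course}
The packet is never on course.
\end{claim}

Suppose that $(\mathrm A_j)$ happens at $v$. By~\ref{R1} and~\ref{R2}, $v$ tries its live
outgoing $j$-jumps in cyclic order until it finds one whose head is $(j+1)$-open. It does
find one, because these jumps have at least $k/20$ distinct heads. So $(\mathrm B_{j+1})$
happens later. Similarly, suppose that $(\mathrm B_j)$ happens at $v$. By~\ref{R3}
and~\ref{R4}, $v$ tries its live outgoing $j$-landings in cyclic order. They have at least
three distinct heads, of which at most two are $j$-unfit. So some $j$-fit vertex later runs
$\Follow(j,1)$.

Now suppose that $(\mathrm C_j)$ happens at $v$, and that $v$ sends the packet along its
track in $T_{j,i'}$. If the track is live and the parent of $v$ is $j$-fit, then the parent
runs $\Follow(j,i')$. Otherwise, the packet is turned back, retraces the arcs that it has
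just used, and $v$ runs $\Follow(j,i'+1)$. Thus the index of the tree never decreases, and
while it stays the same, the packet gets closer to the root. Hence $(\mathrm A_j)$ happens
later.

It follows that a packet on course runs through all the stages cyclically. In particular,
for every $j$, it goes from a call of $\Follow(j,1)$ to the event $(\mathrm A_j)$, and on the
way it passes over every tree of stage $j$. A tree $T_w$ is passed over only because one of
its tracks has a dead arc, because one of its vertices is $j$-unfit, or because the packet is
at the root $w$. In the last case, the edge $tw$ is dead.

Let $F_j$ be the set of dead edges among the $j$-jumps, the tracks of stage $j$, and the edges
$tw$ with $w\in W_j$. If some vertex is $j$-unfit, then $|F_j|>7k/20\geq k_j$. If not, each of
the $k_j$ trees contributes its own edge to $F_j$, and again $|F_j|\geq k_j$. The sets $F_j$ are
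disjoint, so $|F|\geq\sum_jk_j=k$. This contradiction proves Claim~\ref{claim:course}.

\medskip
\noindent\emph{Leaving the source.}
If a vertex that is not weak runs \Restart, or receives the packet backwards along a jump, then
$(\mathrm A_j)$ happens for some $j$. By Claim~\ref{claim:course}, neither of these occurs. In
particular, $s$ is weak. We consider three cases, matching the three options in \Restart.

\smallskip
\noindent Case (i): $s$ has a live incoming jump. The packet goes backwards along a jump
$(u,s)$. So $u$ is weak as well, and it runs \Restart{} by~\ref{R2}. Since $s$ is weak,
Claim~\ref{claim:alone} shows that $u$ has a live incoming jump. Hence the packet goes backwards
along a jump $(z,u)$, and $z$ is weak too. But $z\neq s$, because the only edge between $u$ and
$s$ is directed towards $s$. We have found three weak vertices, which is impossible.

\smallskip
In the two remaining cases, $s$ has no live incoming jump. By Claim~\ref{claim:alone}, every
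vertex $x\neq s$ of $H$ is then $j$-fit for all $j$ with $x\in X_j$, and is therefore not weak.

\smallskip
\noindent Case (ii): $s$ has some other live incoming arc, and sends the packet backwards along
one. If this arc is a $j$-landing, then by~\ref{R4} its tail either causes $(\mathrm B_j)$ or
runs \Restart. If it is a track arc, then by~\ref{R6} the packet moves backwards along the track
until some vertex runs \Restart{} or \Follow. This vertex is not $s$, since the track is a path.
In every case the packet is on course, contradicting Claim~\ref{claim:course}.

\smallskip
\noindent Case (iii): all arcs entering $s$ are dead. As $s$ has no live edge to $t$, every live
edge at $s$ is an arc of $H$ leaving $s$. Suppose that $s$ sends the packet along such an arc $a$,
and recall that the packet is never on course. The arc $a$ is not a landing, for otherwise its
head would run \Follow.

If $a=(s,y)$ is a $j$-jump, then $y$ is not $(j+1)$-open, and it returns the packet.
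By~\ref{R2}, $s$ runs \Restart. Let $f(a)$ be a dead landing with tail $y$. It is not incident
with $s$, because $a$ is the only edge between $s$ and $y$.

If $a$ is a track arc, then the packet does not reach the last vertex of the track, since that
vertex would run \Follow. So it is turned back in front of a dead arc $f(a)$, which comes after
$a$ on the track and is therefore not incident with $s$. The packet comes back to $s$ along $a$.
Since $s$ is weak and all its incoming arcs are dead, it runs \Restart{} by~\ref{R6}.

Each call of \Restart{} makes $s$ try its next live outgoing arc, so $s$ eventually tries all of
them, and $f$ is defined on all live edges at $s$. The map $f$ is injective: distinct jumps
leaving $s$ have distinct heads, distinct track arcs leaving $s$ lie on distinct tracks, and no
landing is a track arc. Thus every edge at $s$ is either dead or matched with its own dead edge
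not incident with $s$. We conclude that $|F|\geq\deg_G(s)\geq k$, and this last contradiction
completes the proof.
\end{proof}

\end{document}
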